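\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sD}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\bs}{\bar\sigma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
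\newtheorem*{introA}{Theorem \ref{thm-main}}
\newtheorem*{introB}{Theorem \ref{thm-atomic}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{$\PP^n$-objects on hyperk\"ahler manifolds are atomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\PP^n$-object on a compact hyperk\"ahler manifold of dimension $2n$ is obstructed to first order, either by a deformation of the complex structure or by a gerbe. On a projective manifold it follows that every $\PP^n$-object is atomic in the sense of Beckmann. This was known for sheaves and for two deformation types. We first show that the full nonlinear obstruction is not identically zero. Then we identify its $n$-th power, up to a unit, with a period of the Chern character, and this forces it to vanish to order exactly one. We end with consequences for deformations and morphisms of $\PP^n$-objects, and with some examples.
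\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that $\PP^n$-objects on hyperk\"ahler manifolds of any deformation type are obstructed to first order, completing results of Huybrechts and Thomas \cite{HT} and of Beckmann \cite{Bec}.

Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$. An object $E\in D^b(X)$ is a \emph{$\PP^n$-object} if there is an isomorphism of graded algebras
\[
\Ext^*(E,E)\cong\C[h]/(h^{n+1}),\qquad \deg h=2.
\]
Huybrechts and Thomas introduced these objects and attached autoequivalences to them. They observed that if $E$ fails to deform to first order in a one-parameter family, then it becomes spherical on the total space. Such a family need not exist, and they suggested looking for the same phenomenon in noncommutative deformations. This raises the question whether every $\PP^n$-object on $X$ is obstructed by some class in $HH^2(X)$.

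Beckmann calls an object \emph{$1$-obstructed} if $HH^2(X)\to\Ext^2(E,E)$ has rank one. He calls it \emph{atomic} if its Mukai vector has the same annihilator in the Looijenga--Lunts--Verbitsky algebra $\mathfrak g(X)$ as a nonzero vector of the extended Mukai lattice. By his results a $\PP^n$-object on a projective $X$ has both properties unless its Mukai vector is killed by all of $\mathfrak g(X)$. They exclude this exception for sheaves, and for manifolds of $K3^{[n]}$-type or OG10-type, which have no such cohomology classes. In general these classes do exist: they span a space of dimension $80$ on a generalized Kummer fourfold and of dimension $240$ for OG6-type \cite{GKLR}.

Our first result answers the question above. It needs neither projectivity nor the Poisson direction in $HH^2(X)$. We state it here for $\PP^n$-objects; the version in the text is more general.

\begin{introA}
Let $E$ be a $\PP^n$-object on a compact hyperk\"ahler manifold $X$ of dimension $2n$. Then the map
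\[
H^1(X,T_X)\oplus H^2(X,\OO_X)\to\Ext^2(E,E),\qquad
(\xi,\beta)\mapsto \xi\lrcorner\At(E)+\beta\cdot\mathrm{id}_E
\]
is surjective.
\end{introA}

The proof also removes the exception in Beckmann's theory.

\begin{introB}
Every $\PP^n$-object on a projective hyperk\"ahler manifold of dimension $2n$ is $1$-obstructed and atomic.
\end{introB}

In particular, on a projective $X$ every $\PP^n$-object, possibly after tensoring with a line bundle, becomes spherical on the total space of an analytic deformation of $X$.

The argument runs as follows. We deform $X$ together with a gerbe. The obstruction to carrying $E$ along is a single holomorphic function $w$ on the parameter space. It is not identically zero, because at a very general parameter all twisted coherent sheaves have finite support. Chern--Weil theory shows that $w^n$ agrees up to a unit with a period of $\ch(E)$. In period coordinates this period is a homogeneous polynomial of degree $n$. Hence $w$ has a nonzero linear term.

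\begin{rk}
Both halves of the argument have precedents. The idea of studying a complex on a generic non-algebraic or twisted deformation, where few sheaves exist, comes from the work of Huybrechts, Macr\`i and Stellari on K3 surfaces \cite{HMS1,HMS2}, see also \cite{Ver}. The linear relation between obstructions and the Hodge type of the Chern character is the theory of semiregularity \cite{BF}, which is developed in terms of curved dg algebras in \cite{BLM}. We use the trace of the $n$-th power of the obstruction instead. On a fixed Calabi--Yau fourfold this gives the isotropy of the Kuranishi map that is familiar from Donaldson--Thomas theory \cite{CL}. $\PP^n$-objects that are obstructed only at higher order along a given family were studied by Toda \cite{Tod1}.
\end{rk}

\subsection{Outline}
Section \ref{sect-background} recalls how superconnections represent complexes and their Chern characters. In Section \ref{sect-domain} we describe the twisted deformations of $X$, compute the period of a Chern character and determine the supports of twisted sheaves at a very general point.

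Section \ref{sect-obstruction} is about the obstruction map. We construct it in Section \ref{sect-construction}, show that it is nonzero in Section \ref{sect-nonvanishing} and compare it with the period in Section \ref{sect-comparison}. The two theorems are proved in Sections \ref{sect-differential} and \ref{sect-atomic}. Section \ref{sect-examples} contains examples.

\subsection{Notation and conventions}
Throughout, $X$ is a compact hyperk\"ahler manifold of dimension $2n\geq2$. Thus $X$ is K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. We write $(-,-)$ for the Beauville--Bogomolov--Fujiki form and scale $\sigma$ so that $(\sigma,\bs)=1$. Put $I=\int_X(\sigma\bs)^n\neq0$. By \cite{Bea},
\begin{equation}\label{eq-bbf}
n\int_X\alpha\alpha'(\sigma\bs)^{n-1}=I\cdot(\alpha,\alpha')
\qquad\text{for }\alpha,\alpha'\in H^{1,1}(X).
\end{equation}

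$D^b(X)$ is the derived category of complexes of $\OO_X$-modules with bounded coherent cohomology. We write $A^*$ for smooth complex forms, and use the same symbol for a closed form and its class. All commutators are graded and $\str$ is the supertrace.

\section{Superconnections}\label{sect-background}

\subsection{Complexes following Block}
Let $Y$ be a complex manifold and $V$ a $\Z$-graded smooth vector bundle of finite total rank. A \emph{$\db$-superconnection} is an operator $\sA$ of total degree one on $A^{0,*}(Y,V)$ that satisfies the Leibniz rule for $\db$. We write $\sA=\sum_k\sA_k$, where $\sA_k$ raises the form degree by $k$. Then $\sA_1$ is a $(0,1)$-connection and the other terms are tensors. We call $\sA$ \emph{flat} if $\sA^2=0$. In this case the $V$-valued $(0,*)$-forms are a complex of $\OO_Y$-modules.

\begin{thm}[{\cite[Section 4]{Blo}, \cite[Chapters 5 and 6]{BSW}}]\label{thm-block}
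\leavevmode
\begin{enumerate}
\item If $\sA$ is flat, it is locally conjugate to $\sA_0+\db_V$, where $\db_V$ makes $(V,\sA_0)$ a complex of holomorphic vector bundles. In particular the cohomology sheaves of $\sA$ are coherent, and $(V,\sA_0)$ is exact outside their support.
\item If $Y$ is compact, every $E\in D^b(Y)$ is represented by a flat $\db$-superconnection $(V,\sA)$. The algebra $\Ext^*(E,E)$ is the cohomology of $A^{0,*}(Y,\End V)$, with the total grading and the differential $[\sA,-]$.
\end{enumerate}
\end{thm}

On a projective manifold one may simply take the Dolbeault complex of a finite locally free resolution.

From now on we fix $E\in D^b(X)$ and a representative $(V,\sA)$. We put
\[
R=A^{0,*}(X,\End V),\qquad D=[\sA,-].
\]
The complex $(R,D)$ is elliptic, as it has the symbol of $\db$. The functional
\[
\tr\colon\Ext^{2n}(E,E)\to\C,\qquad \tr(x)=\int_X\sigma^n\wedge\str(x),
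\]
induces Serre duality on $\Ext^*(E,E)$.

\subsection{The Chern character}
We have $\ch(E)=\sum(-1)^i\ch(V^i)\in H^*(X,\Q)$. Choose a connection $\nabla$ on $V$ that preserves the grading and has $(0,1)$-part $\sA_1$. Then
\[
\sD=\nabla+\sum_{k\neq1}\sA_k
\]
is a superconnection of total degree one on $A^*(X,V)$. Its curvature $\sD^2$ has no component of type $(0,*)$. The component of type $(1,*)$ represents the Atiyah class $\At(E)$, and this fixes our sign for that class.

The next lemma is the usual transgression argument, cf.\ \cite{Qui}.

\begin{lemma}\label{lemma-cw}
Let $\sD'$ be a superconnection of total degree one on $V$ and $\theta$ a closed $2$-form. Then
\[
\frac1{k!}\Big(\frac{i}{2\pi}\Big)^k\str\big((\sD'^2-2\pi i\,\theta)^k\big)
\]
is a closed $2k$-form representing the part of $\ch(E)e^{\theta}$ of degree $2k$.
\end{lemma}
\begin{proof}
This is classical for $\sD'=\nabla$. In general put $\sD_\tau=\nabla+\tau(\sD'-\nabla)$ and $\Theta_\tau=\sD_\tau^2-2\pi i\theta$. Since $[\sD_\tau,\Theta_\tau]=0$, the form $\str(\Theta_\tau^k)$ is closed. Its derivative in $\tau$ is the exact form $k\,d\str((\sD'-\nabla)\Theta_\tau^{k-1})$.
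\end{proof}

Taking $\sD'=\sD$ and $\theta=0$ shows that $\ch_k(E)\in F^kH^{2k}(X,\C)$. Being rational, this class is of type $(k,k)$.

\section{The twisted period domain}\label{sect-domain}

\subsection{The classical period map}
By the local Torelli theorem \cite{Bea}, the Kuranishi space of $X$ is smooth and the period map identifies it with a neighbourhood of $[\sigma]$ in the quadric $(x,x)=0$. We may therefore index the Kuranishi family by small $t\in H^{1,1}(X)$, in such a way that $X_t$ is hyperk\"ahler and has a symplectic form $\sigma_t$ of class
\begin{equation}\label{eq-period}
\sigma_t=\sigma+t-\tfrac12(t,t)\bs\ \in H^2(X,\C).
\end{equation}

We regard the $X_t$ as complex structures on one smooth manifold, so that the forms $\sigma_t$ vary smoothly with $t$. By Kuranishi's construction \cite{Kur} they are given by $\varphi_t\in A^{0,1}(X,T_X)$, smooth in all variables and holomorphic in $t$, with $\varphi_0=0$. In local holomorphic coordinates on $X$, the $(1,0)$-forms of $X_t$ are spanned by the $dz^j-\varphi_t^j$. The derivative of $\varphi$ at $0$ gives the Kodaira--Spencer isomorphism $H^{1,1}(X)\to H^1(X,T_X)$, which we write as $t\mapsto\xi_t$.

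Let
\[
\rho_t\colon A^*(X)\to A^{0,*}(X)
\]
be the $C^\infty(X)$-algebra homomorphism with $\rho_t(dz^j)=\varphi_t^j$ and $\rho_t(d\bar z^j)=d\bar z^j$. Its kernel $J_t$ is the ideal generated by the $(1,0)$-forms of $X_t$, and $dJ_t\subset J_t$ by integrability. Thus
\begin{equation}\label{eq-dolbeault}
(A^{0,*}(X),\rho_t\circ d)\cong (A^*(X)/J_t,d)\cong(A^{0,*}(X_t),\db).
\end{equation}
A superconnection $\sD'$ on $V$ preserves $J_t\cdot A^*(X,V)$. It therefore induces a $\db$-superconnection on $X_t$, whose square corresponds to $\rho_t(\sD'^2)$ under \eqref{eq-dolbeault}. Finally, $\sigma_t^n$ has top holomorphic degree on $X_t$ and so annihilates $J_t$. Hence
\begin{equation}\label{eq-top}
\sigma_t^n\wedge\eta=\sigma_t^n\wedge\rho_t(\eta)\qquad\text{for all }\eta\in A^*(X).
\end{equation}

\subsection{The period of a complex}
We now add a gerbe. Let $U$ be a small ball around $0$ in $H^{1,1}(X)\times\C$, which we shrink when necessary. For $p=(t,s)\in U$ let $\alpha_p$ be the image of $s\bs$ under
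\[
H^2(X,\C)\to H^2(X_t,\OO)\xrightarrow{\ \exp(2\pi i\,\cdot\,)\ }H^2(X_t,\OO^*).
\]
We think of $U$ as the space of twisted deformations $(X_t,\alpha_p)$ of $X$.

\begin{defn}
The \emph{period} of $E$ is the function
\[
\Pi_E(t,s)=\int_X\sigma_t^n\,\ch(E)\,e^{s\bs}.
\]
\end{defn}

\begin{lemma}\label{lemma-homogeneous}
$\Pi_E$ is a homogeneous polynomial of degree $n$ in $(t,s)$. Its two leading terms in $s$ are
\[
\frac{I}{n!}\Big(\rk(E)\,s^n+n\,(c_1(E),t)\,s^{n-1}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq-period}, $\Pi_E$ is a linear combination of the terms
\[
s^k(t,t)^e\int_X\sigma^a\,t^b\,\bs^{e+k}\ch_{n-k}(E),\qquad a+b+e=n.
\]
The integrand has antiholomorphic degree $b+2e+k+n$. So the term vanishes unless $b+2e+k=n$, and $b+2e+k$ is its degree in $(t,s)$.

The coefficient of $s^n$ is $\rk(E)I/n!$. The coefficient of $s^{n-1}$ is
\[
\frac{n}{(n-1)!}\int_X(\sigma\bs)^{n-1}\,t\,c_1(E),
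\]
which we evaluate by \eqref{eq-bbf}.
\end{proof}

\subsection{Very general twisted sheaves}
Recall that a coherent sheaf twisted by $\alpha\in H^2(Y,\OO^*)$ consists of coherent sheaves on the members of an open cover of $Y$, together with isomorphisms on overlaps. On triple overlaps these compose to multiplication by a cocycle representing $\alpha$. The support of a twisted sheaf is a closed analytic subset.

\begin{propn}\label{propn-generic}
There are points $p=(t,s)\in U$ arbitrarily close to $0$ such that every coherent sheaf on $X_t$ twisted by $\alpha_p$ or $\alpha_p^{-1}$ has finite support.
\end{propn}
\begin{proof}
We first choose $t$. Let $z\in H^*(X,\Q)$ satisfy $z\cdot H^2(X,\C)\neq0$. By \eqref{eq-period} the polynomial map $t\mapsto z\sigma_t$ is not identically zero. We take $t$ outside the zero sets of these countably many maps, and fix a K\"ahler form $\omega$ on $X_t$.

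Let $Z\subset X_t$ be an irreducible analytic subset of dimension $d>0$, and let $\nu\colon\tilde Z\to X_t$ be a resolution of $Z$. Since $[Z]\omega^d\neq0$, our choice of $t$ gives $\nu_*\nu^*\sigma_t=[Z]\sigma_t\neq0$. Hence $\nu^*\sigma_t\neq0$. In particular $d\geq2$ and
\[
\int_X[Z]\,\sigma_t\,\overline{\sigma_t}\,\omega^{d-2}>0.
\]
As $(\sigma_t,\bs)=1$, the $(0,2)$-part of the class $\bs$ on $X_t$ is a nonzero multiple of $\overline{\sigma_t}$. Therefore
\begin{equation}\label{eq-denominator}
\int_X[Z]\,\bs\,\sigma_t\,\omega^{d-2}\neq0.
\end{equation}

Next we choose $s$ outside the countable set of all quotients
\[
\frac{\int_X y\,\sigma_t\,\omega^{d-2}}{\int_X z\,\bs\,\sigma_t\,\omega^{d-2}},
\qquad y,z\in H^*(X,\Q),\quad d\geq2,
\]
with nonzero denominator.

Suppose that the support of a twisted sheaf $F$ as in the statement has a component $Z$ of dimension $d>0$, with resolution $\nu$. Then $\nu^*F$ has some rank $m>0$, and $(\bigwedge^m\nu^*F)^{\vee\vee}$ is a line bundle twisted by $\nu^*\alpha_p^{\pm m}$. Thus $\nu^*\alpha_p^m$ is trivial. By the exponential sequence there is $\ell\in H^2(\tilde Z,\Q)$ with the same image in $H^2(\tilde Z,\OO)$ as $s\nu^*\bs$. Integrating both classes against the closed $(d,d-2)$-form $\nu^*(\sigma_t\omega^{d-2})$ gives
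\[
\int_X(\nu_*\ell)\,\sigma_t\,\omega^{d-2}=s\int_X[Z]\,\bs\,\sigma_t\,\omega^{d-2}.
\]
In view of \eqref{eq-denominator} this contradicts the choice of $s$.
\end{proof}

\section{The obstruction map}\label{sect-obstruction}

\subsection{The obstruction map I: Construction}\label{sect-construction}
We apply Kuranishi's method to the problem of extending $E$ over $U$. For $p=(t,s)\in U$ and $b\in R^1$ define
\begin{equation}\label{eq-curvature}
\begin{aligned}
c(p,b)&=\rho_t\big((\sD+b)^2-2\pi i s\bs\big)\\
&=\rho_t(\sD^2)-2\pi i s\bs+\rho_t[\sD,b]+b^2\ \in R^2.
\end{aligned}
\end{equation}
We have $c(0,0)=\sA^2=0$. The derivative of $c$ in $b$ at the origin is $D$. The derivative in $p$ at the origin is a cocycle representing the \emph{first-order obstruction}
\[
\ob_E(t,s)=\xi_t\lrcorner\At(E)-2\pi i s\,\bs\cdot\mathrm{id}_E\ \in\Ext^2(E,E).
\]
The operator $[\sD+b,-]$ preserves $J_t\cdot A^*(X,\End V)$ and kills $(\sD+b)^2-2\pi i s\bs$. This gives the Bianchi identity
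\begin{equation}\label{eq-bianchi}
\rho_t\big[\sD+b,\,c(p,b)\big]=0.
\end{equation}

Choose Hermitian metrics on $X$ and $V$, and let $R_k^j$ be the completion of $R^j$ in the Sobolev norm $L^2_k$. Hodge theory gives a decomposition
\[
R^j_k=\mathcal H^j\oplus B^j_k\oplus C^j_k
\]
into harmonic, $D$-exact and $D^*$-exact parts. Here $\mathcal H^j\cong\Ext^j(E,E)$, and $D\colon C^j_k\to B^{j+1}_{k-1}$ is an isomorphism. We write $\pr_B$ for the projection to the exact part. Fix $k>2n+2$, so that $R_k$, $R_{k-1}$ and $R_{k-2}$ are Banach algebras of continuous forms. Then $c$ extends to a holomorphic map $U\times R^1_k\to R^2_{k-1}$, and \eqref{eq-bianchi} continues to hold by density.

\begin{propn}\label{propn-kuranishi}
After shrinking $U$ there are holomorphic maps
\[
b\colon U\to C^1_k,\qquad \kappa\colon U\to\mathcal H^2,\qquad M\colon U\to\Hom(\mathcal H^2,C^2_{k-1}),
\]
all vanishing at $0$, with the following properties.
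\begin{enumerate}
\item $c(p,b(p))=\kappa(p)+M(p)\kappa(p)$.
\item The derivative of $\kappa$ at $0$ is $\ob_E$.
\item If $\kappa(p)=0$, then $b(p)$ is smooth.
\end{enumerate}
\end{propn}
\begin{proof}
Consider $\pr_B\circ\,c\colon U\times C^1_k\to B^2_{k-1}$. Its derivative in the second variable at the origin is the isomorphism $D$. The implicit function theorem gives a holomorphic map $b$ with $b(0)=0$ and $\pr_Bc(p,b(p))=0$. We can then write
\[
c(p,b(p))=\kappa(p)+\gamma(p),\qquad\kappa(p)\in\mathcal H^2,\quad\gamma(p)\in C^2_{k-1}.
\]
Differentiating at $0$ and taking harmonic parts proves (2).

Put $D_p=\rho_t[\sD+b(p),-]\colon R^2_{k-1}\to R^3_{k-2}$. This operator depends holomorphically on $p$, and $D_0=D$. For small $p$ the restriction $T_p$ of $\pr_BD_p$ to $C^2_{k-1}$ is therefore an isomorphism onto $B^3_{k-2}$. By \eqref{eq-bianchi} we have $D_p(\kappa(p)+\gamma(p))=0$. Hence $\gamma(p)=M(p)\kappa(p)$, where
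\[
M(p)=-T_p^{-1}\pr_BD_p|_{\mathcal H^2}.
\]
Since $D$ kills $\mathcal H^2$, we have $M(0)=0$. This proves (1).

If $\kappa(p)=0$, then $c(p,b(p))=0$ by (1). So $b=b(p)$ satisfies
\[
\rho_t[\sD,b]=2\pi i s\bs-\rho_t(\sD^2)-b^2,\qquad D^*b=0.
\]
The left-hand sides define a first-order linear operator with smooth coefficients. Its symbol is injective for $t=0$, and hence for small $t$. If $b\in R_l$ with $l\geq k$, the right-hand sides lie in $R_l$, so elliptic regularity gives $b\in R_{l+1}$. Induction proves (3).
\end{proof}

We call $\kappa$ the \emph{obstruction map} of $E$.

\subsection{The obstruction map II: Non-vanishing}\label{sect-nonvanishing}

\begin{propn}\label{propn-nonvanishing}
If $\kappa$ vanishes identically, then $\ch_j(E)=0$ for all $j<2n$.
\end{propn}
\begin{proof}
Choose $p=(t,s)\in U$ as in Proposition \ref{propn-generic}. By Proposition \ref{propn-kuranishi} the form $b(p)$ is smooth and $c(p,b(p))=0$. Thus $\sD+b(p)$ induces a $\db$-superconnection $\sB$ on $X_t$ with
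\[
\sB^2=2\pi i s\,\beta\cdot\mathrm{id}_V,
\]
where $\beta$ is the $(0,2)$-part of the form $\bs$ on $X_t$. The form $\beta$ is $\db$-closed.

Take a Stein cover $\{U_a\}$ of $X_t$. Choose $(0,1)$-forms $\gamma_a$ on $U_a$ and smooth functions $f_{ab}=-f_{ba}$ on $U_a\cap U_b$ with
\[
\db\gamma_a=2\pi i s\beta,\qquad\db f_{ab}=\gamma_b-\gamma_a.
\]
Then $\sB-\gamma_a$ is flat on $U_a$, so its cohomology sheaves are coherent by Theorem \ref{thm-block}. On overlaps we have
\[
\sB-\gamma_b=e^{f_{ab}}(\sB-\gamma_a)e^{-f_{ab}}.
\]
Multiplication by $e^{f_{ab}}$ therefore identifies the cohomology sheaves. The holomorphic cocycle $f_{ab}+f_{bc}+f_{ca}$ represents the class of $2\pi i s\beta$, up to the sign in the Dolbeault isomorphism. So the cohomology sheaves glue to coherent sheaves twisted by $\alpha_p^{\pm1}$.

By the choice of $p$ these are supported on a finite set $S$. By Theorem \ref{thm-block} the complex of vector bundles $(V,\sB_0)$ is exact on $X\setminus S$, and so $\ch(E)$ restricts to zero there. The restriction $H^i(X,\Q)\to H^i(X\setminus S,\Q)$ is injective for $i<4n$, which gives the claim.
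\end{proof}

\subsection{Comparison with the period}\label{sect-comparison}

\begin{propn}\label{propn-comparison}
For all $p=(t,s)\in U$ and all $b\in R^1_k$ we have
\[
\Pi_E(p)=\frac1{n!}\Big(\frac i{2\pi}\Big)^n\int_X\sigma_t^n\wedge\str\big(c(p,b)^n\big).
\]
\end{propn}
\begin{proof}
By continuity we may assume that $b$ is smooth. Put $\Theta=(\sD+b)^2-2\pi i s\bs$. Lemma \ref{lemma-cw} gives the stated formula with $\Theta$ in place of $c(p,b)$. By \eqref{eq-top} we may replace $\str(\Theta^n)$ by its image under $\rho_t$. As $\rho_t$ is multiplicative and commutes with the supertrace, this image is $\str(c(p,b)^n)$.
\end{proof}

\subsection{Differential of the obstruction map}\label{sect-differential}
We now impose two conditions on $E$.
\begin{itemize}
\item[(a)] $\Ext^2(E,E)=\C h$ for a class $h$ with $\tr(h^n)\neq0$.
\item[(b)] $\ch_j(E)\neq0$ for some $j<2n$.
\end{itemize}
A $\PP^n$-object satisfies both. Indeed, $h^n$ is nonzero and $\Hom(E,E)=\C$, so $\tr(h^n)\neq0$ by Serre duality. If (b) failed, Riemann--Roch would give $\chi(E,E)=0$, whereas $\chi(E,E)=n+1$.

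\begin{thm}\label{thm-main}
Let $E\in D^b(X)$ satisfy \textup{(a)} and \textup{(b)}, for example let $E$ be a $\PP^n$-object. Then $\ob_E$ is surjective.

More precisely, there is a nonzero pair $(r,\lambda)\in\Z\oplus\NS(X)$ such that, after rescaling $h$,
\[
\ob_E(t,s)=\big((\lambda,t)+rs\big)\,h,\qquad
\Pi_E(t,s)=C\,\big((\lambda,t)+rs\big)^n
\]
with $C\neq0$. Near $0$ the map $\kappa$ is the product of $\ob_E$ and an invertible holomorphic function. If $\rk(E)\neq0$ we may take $(r,\lambda)=(\rk(E),c_1(E))$, and if $\rk(E)=0$ then $r=0$.
\end{thm}
\begin{proof}
We represent $h$ by a harmonic form and write $\kappa=w\,h$. The function $w$ is holomorphic and $w(0)=0$. By (b) and Proposition \ref{propn-nonvanishing} it is not identically zero.

Proposition \ref{propn-kuranishi} gives $c(p,b(p))=w(p)\,(h+M(p)h)$. Proposition \ref{propn-comparison} then gives
\begin{equation}\label{eq-power}
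\Pi_E=u\,w^n,\qquad
u(p)=\frac1{n!}\Big(\frac i{2\pi}\Big)^n\int_X\sigma_t^n\wedge\str\big((h+M(p)h)^n\big).
\end{equation}
The function $u$ is continuous. Its value at $0$ is a nonzero multiple of $\tr(h^n)$, so $u(0)\neq0$ by (a). In particular $\Pi_E$ is not identically zero.

Let $w_1$ be the linear term of $w$. By Lemma \ref{lemma-homogeneous},
\[
\Pi_E(p)=\lim_{\tau\to0}\tau^{-n}\Pi_E(\tau p)
=\lim_{\tau\to0}u(\tau p)\Big(\frac{w(\tau p)}{\tau}\Big)^n=u(0)\,w_1(p)^n.
\]
Hence $w_1\neq0$, and $\ob_E=w_1h$ is surjective. Comparing with \eqref{eq-power}, we see that $|w/w_1|$ is bounded above and away from zero near the origin. By Riemann's extension theorem $w/w_1$ is an invertible holomorphic function there.

Write $w_1(t,s)=(\lambda,t)+rs$ with $\lambda\in H^{1,1}(X)$ and $r\in\C$. It remains to show that $(r,\lambda)$ is proportional to a rational vector. Comparing the coefficients of $s^n$ with Lemma \ref{lemma-homogeneous} shows that $r=0$ if and only if $\rk(E)=0$. If $r\neq0$, the coefficients of $s^{n-1}$ give $\lambda/r=c_1(E)/\rk(E)$.

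If $r=0$, then $\lambda\neq0$. Since $(\lambda,t)=(\lambda,\sigma_t)$, we have
\[
\int_Xx^n\ch_n(E)=u(0)\,(\lambda,x)^n
\]
for all multiples $x$ of the classes $\sigma_t$. The cone $Q\subset H^2(X,\C)$ of isotropic vectors is irreducible, so the identity holds on all of $Q$. Both $Q$ and the left-hand side are defined over $\Q$. Thus for any automorphism $g$ of the field $\C$, the rational function $(g\lambda,x)/(\lambda,x)$ on $Q$ has constant $n$-th power, and so is constant. As $Q$ spans $H^2(X,\C)$, the class $g\lambda$ is proportional to $\lambda$. The line $\C\lambda$ is therefore defined over $\Q$. Rescaling $h$ makes $\lambda$ an integral class of type $(1,1)$.
\end{proof}

\subsection{Atomic objects}\label{sect-atomic}
We recall the definitions from \cite{Bec}. Let $X$ be projective. The Lie algebra $\mathfrak g(X)$ is generated by the Lefschetz $\mathfrak{sl}_2$-triples acting on $H^*(X,\Q)$, and it contains the cup product with every class in $H^2(X,\Q)$. It is isomorphic to the orthogonal Lie algebra of the extended Mukai lattice $\tilde H=\Q\oplus H^2(X,\Q)\oplus\Q$. Put $v(E)=\ch(E)\sqrt{\td(X)}$.

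\begin{defn}
The object $E$ is \emph{atomic} if $v(E)$ has the same annihilator in $\mathfrak g(X)$ as some nonzero vector of $\tilde H$. It is \emph{$1$-obstructed} if the natural map $\chi_E\colon HH^2(X)\to\Ext^2(E,E)$ has rank one.
\end{defn}

We use Beckmann's criterion \cite[Theorem 1.3]{Bec}: a $1$-obstructed object whose Mukai vector is not annihilated by $\mathfrak g(X)$ is atomic.

\begin{thm}\label{thm-atomic}
Let $X$ be projective and let $E$ satisfy \textup{(a)} and \textup{(b)}, for example let $E$ be a $\PP^n$-object. Then $E$ is $1$-obstructed and atomic.
\end{thm}
\begin{proof}
On the summands $H^1(X,T_X)$ and $H^2(X,\OO_X)$ of the Hochschild--Kostant--Rosenberg decomposition, $\chi_E$ is given up to sign by $\xi\mapsto\xi\lrcorner\At(E)$ and $\beta\mapsto\beta\cdot\mathrm{id}_E$, see \cite{Tod2,Hua}. By Theorem \ref{thm-main} it surjects onto the line $\Ext^2(E,E)$. So $E$ is $1$-obstructed.

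Suppose that $\mathfrak g(X)$ annihilates $v(E)$. Then cup product with any class in $H^2(X,\C)$ kills $v(E)$, and hence also $\ch(E)$. This gives $\Pi_E=0$, contradicting Theorem \ref{thm-main}. Beckmann's criterion now applies.
\end{proof}

For the following consequences $X$ need not be projective.

\begin{cor}\label{cor-spherical}
Let $E$ be a $\PP^n$-object with associated pair $(r,\lambda)$.
\begin{enumerate}
\item $E$ deforms to $X_t$ for all small $t$ with $(\lambda,t)=0$. In every other direction it fails to deform to first order.
\item If $\NS(X)=0$, then $\rk(E)\neq0$.
\item Let $L$ be a line bundle with $c_1(L)\neq0$. For at least one $E'\in\{E,E\otimes L\}$ there is a deformation $j\colon X\hookrightarrow\mathcal X$ over a disc such that $j_*E'$ is spherical.
\end{enumerate}
\end{cor}
\begin{proof}
If $(\lambda,t)=0$, then $\kappa(t,0)=0$, and $\sD+b(t,0)$ induces a flat $\db$-superconnection on $X_t$. Otherwise $\xi_t\lrcorner\At(E)\neq0$. This proves (1). Statement (2) holds because $(r,\lambda)\neq0$.

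If $\lambda=0$, then $\rk(E)\neq0$ and $c_1(E)=0$, so that $c_1(E\otimes L)\neq0$. Hence one of the two objects is obstructed to first order along some disc in the Kuranishi space. This is the hypothesis under which \cite[Proposition 1.4]{HT} shows that the pushforward of a $\PP^n$-object to the total space is spherical.
\end{proof}

\begin{cor}
Let $E$ and $F$ be $\PP^n$-objects. Their generators $h_E$ and $h_F$ can be scaled so that
\[
f\circ h_E=h_F\circ f\qquad\text{for all }f\in\Ext^*(E,F).
\]
If the pairs $(r,\lambda)$ of $E$ and $F$ are not proportional, then both sides vanish.
\end{cor}
\begin{proof}
Naturality of the Atiyah class gives $f\circ\ob_E(p)=\ob_F(p)\circ f$ for every $p$. For the first claim choose $p$ outside the kernels of $\ob_E$ and $\ob_F$. For the second choose $p$ in one kernel but not in the other.
\end{proof}

\subsection{Examples}\label{sect-examples}

\begin{eg}
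A line bundle $L$ has $(r,\lambda)=(1,c_1(L))$. The case $L=\OO_X$ shows that the gerbe direction cannot be omitted from Theorem \ref{thm-main}.

If $P\cong\PP^n$ is a submanifold of $X$, then $\OO_P$ is a $\PP^n$-object \cite{HT}. Its period is $\int_P\sigma_t^n=(\int_l\sigma_t)^n$, where $l\subset P$ is a line. So $r=0$, and $\lambda$ is proportional to the class dual to $l$.
\end{eg}

\begin{eg}
Condition (b) cannot be dropped. The structure sheaf of a point on a K3 surface satisfies (a), but it extends to every twisted deformation.
\end{eg}

\begin{eg}
The non-vanishing of $\Pi_E$ does not follow from simplicity and the absence of negative Ext groups. Let $X$ be the variety of lines on a smooth cubic fourfold, which is a hyperk\"ahler fourfold \cite{BD}. Let $S_1,S_2\subset X$ be the surfaces of lines in two general hyperplane sections. They are zero loci of regular sections of the same vector bundle, so $\ch(\OO_{S_1})=\ch(\OO_{S_2})$. They meet transversally in the $27$ points given by the lines on a cubic surface. Hence the Ext groups between $\OO_{S_1}$ and $\OO_{S_2}$, in either order, are $\C^{27}$ in degree $2$ and zero otherwise.

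Let $E$ be the cone of a nonzero map $e\colon\OO_{S_1}[-2]\to\OO_{S_2}$. The long exact sequences give $\Ext^{<0}(E,E)=0$. They also identify $\Hom(E,E)$ with the space of pairs $(a_1,a_2)\in\C^2$ with $(a_1-a_2)e=0$. Thus $E$ is simple, although $\ch(E)=0$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BLM} R.~Bandiera, E.~Lepri and M.~Manetti, \emph{$L_\infty$ liftings of semiregularity maps via Chern--Simons classes}, Adv. Math. 435 (2023), arXiv:2111.12985.

\bibitem{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I 301 (1985), 703--706.

\bibitem{Bec} T.~Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, J. Algebraic Geom. 34 (2025), arXiv:2202.01184.

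\bibitem{BSW} J.-M.~Bismut, S.~Shen and Z.~Wei, \emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}, Progress in Mathematics 347, Birkh\"auser, 2023.

\bibitem{Blo} J.~Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, in A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes 50, Amer. Math. Soc., 2010, 311--339.

\bibitem{BF} R.-O.~Buchweitz and H.~Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003), 135--210.

\bibitem{CL} Y.~Cao and N.~C.~Leung, \emph{Donaldson--Thomas theory for Calabi--Yau 4-folds}, arXiv:1407.7659.

\bibitem{GKLR} M.~Green, Y.-J.~Kim, R.~Laza and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology (the known cases and the general conjectural behavior)}, Math. Ann. 382 (2022), 1517--1590.

\bibitem{Hua} S.~Huang, \emph{A note on a question of Markman}, J. Pure Appl. Algebra 225 (2021), arXiv:2011.10207.

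\bibitem{HMS1} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008), 134--162.

\bibitem{HMS2} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Derived equivalences of K3 surfaces and orientation}, Duke Math. J. 149 (2009), 461--507.

\bibitem{HT} D.~Huybrechts and R.~P.~Thomas, \emph{$\PP$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006), 87--98.

\bibitem{Kur} M.~Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. 75 (1962), 536--577.

\bibitem{Qui} D.~Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985), 89--95.

\bibitem{Tod1} Y.~Toda, \emph{On a certain generalization of spherical twists}, Bull. Soc. Math. France 135 (2007), 119--134.

\bibitem{Tod2} Y.~Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009), 197--224.

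\bibitem{Ver} M.~Verbitsky, \emph{Coherent sheaves on general K3 surfaces and tori}, Pure Appl. Math. Q. 4 (2008), 651--714.

\end{thebibliography}

\end{document}
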